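\documentclass[12pt,leqno]{article}
\usepackage{amsmath, amsthm, amsfonts, amssymb, mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\BB}{\mathbb B}
\newcommand{\HH}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Bb}{\mathscr B_b}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\vv}{\varepsilon}

\title{\bf Short Proofs of Strong Feller and Coupling Properties for Jump Processes on Banach Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By combining the Baire category theorem with a shift of one jump, a short proof is given of the theorem of F.-Y. Wang and J. Wang on the strong Feller property of linear SDEs with L\'evy noise on a Banach space. The proof yields uniform continuity in total variation, and it needs none of their conditions on the densities of the shifted reference measure. Their two coupling theorems are also recovered by short arguments, with fewer assumptions and better rates. The improvements are made explicit for the Wiener measure and for Gaussian measures on Hilbert spaces.
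\end{abstract}

\section{Introduction}

For linear SDEs with L\'evy noise on $\R^d$, an absolutely continuous component of the L\'evy measure is a well-known source of the strong Feller property and of successful couplings, see e.g.\ \cite{PZ,W,SW,JW}. F.-Y. Wang and J. Wang \cite{WW} carried these results over to Banach spaces, with a quasi-invariant probability measure in the role of the Lebesgue measure. Their main tool is a change of measure on the path space, which calls for bounds on the resulting densities. The aim of this paper is to prove their three theorems, and first of all the strong Feller theorem, without any change of measure.

The setting is that of \cite{WW}. Let $\mu$ be a Borel probability measure with full support on a Banach space $\BB$, and let $\HH$ be a Banach space with a dense continuous embedding into $\BB$. We suppose that each $h\in\HH$ admits a density $\varphi_h$ with
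\begin{equation}\label{QI}
\mu(\dd z-h)=\varphi_h(z)\,\mu(\dd z).
\end{equation}
Let $L$ be a L\'evy process on $\BB$ whose L\'evy measure $\nu$ satisfies
\begin{equation}\label{LB}
\nu(\dd z)\ge\nu_0(\dd z):=\rho_0(z)\,\mu(\dd z)
\end{equation}
for a measurable function $\rho_0\ge0$ with $\nu_0(\BB)\in(0,\infty]$. Given a bounded operator $\sigma$ on $\BB$ and a $C_0$ semigroup $(T_s)_{s\ge0}$ with generator $A$, the equation $\dd X_t=AX_t\,\dd t+\sigma\,\dd L_t$ is solved by
\begin{equation}\label{SOL}
X_t^x=T_tx+\int_0^tT_{t-s}\sigma\,\dd L_s,\qquad t\ge0,\ x\in\BB.
\end{equation}
As in \cite{WW}, the existence of this integral is part of the setting (see \cite{App}). We write $P_t(x,\cdot)$ for the law of $X_t^x$, and $P_tf(x)=\E f(X_t^x)$ for $f$ in the class $\Bb(\BB)$ of bounded Borel functions. The standing assumption is

\paragraph{(A)} $\sigma$ is injective, and $T_s\BB\subset\sigma\HH$ for every $s>0$.

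\begin{thm}\label{T1}
Assume {\bf (A)}. If $\nu_0(\BB)=\infty$, then
$$\lim_{\|y\|_\BB\to0}\ \sup_{x\in\BB}\|P_t(x+y,\cdot)-P_t(x,\cdot)\|_{var}=0,\qquad t>0.$$
In particular, for $t>0$ and $f\in\Bb(\BB)$ the function $P_tf$ is uniformly continuous, so that $P_t$ is strong Feller.
\end{thm}

This contains both parts of \cite[Theorem 1.1]{WW}. There, directional continuity of $P_tf$ and the strong Feller property are obtained under the respective extra conditions
$$\sup_{\vv\in(0,1)}\varphi_{\vv h}(\cdot+\vv h)<\infty
\quad\text{and}\quad
\sup_{\|y\|_\BB\le1}\varphi_{\sigma^{-1}T_sy}(\cdot+\sigma^{-1}T_sy)<\infty,\qquad\mu\text{-a.e.},$$
for all $h\in\HH$ and $s>0$. Neither is needed. We turn next to the coupling property, for which $\nu_0$ may be finite.

\begin{thm}\label{T2}
Assume {\bf (A)}. If $\sup_{s\ge0}\|T_s\|_\BB<\infty$, then for some constant $C>0$,
\begin{equation}\label{CP}
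\|P_t(x,\cdot)-P_t(y,\cdot)\|_{var}\le\frac{C(1+\|x-y\|_\BB)}{\sqrt t},\qquad t>0,\ x,y\in\BB.
\end{equation}
\end{thm}

In \cite[Theorem 1.2]{WW} the rate is $\inf_{\vv\in(0,1)}\big(\vv+\sqrt{\delta_i(\vv)/t}\big)$, $i=1,2$. It is proved when $\nu_0$ is finite, $\sigma^{-1}$ is bounded and, for some ball $B$, the corresponding quantity
\begin{align*}
\delta_1(\vv)&=\sup_{s\ge\vv,\,\|x\|_\BB\le1}\int_B\frac{\varphi_{\sigma^{-1}T_sx}(z)^2\rho_0(z-\sigma^{-1}T_sx)^2}{\rho_0(z)}\,\mu(\dd z),\\
\delta_2(\vv)&=\sup_{s\ge\vv,\,\|x\|_\BB\le1}\int_B\frac{\varphi_{\sigma^{-1}T_sx}(z)^2\vee1}{\rho_0(z)}\,\mu(\dd z)
\end{align*}
is finite for all $\vv>0$. For $\delta_1$ it is implicit that $\nu_0(B)>0$, since otherwise the denominator vanishes a.e.\ on $B$. Taking $x=0$ gives $\delta_1(\vv)\ge\nu_0(B)>0$ and $\delta_2(\vv)\ge\int_B\rho_0^{-1}\,\dd\mu>0$. So both rates are at least a constant times $t^{-1/2}$, and \eqref{CP} implies both parts of that theorem. The order $t^{-1/2}$ is optimal already on $\R$, see \cite[Section 3]{W}. Our last result concerns exponential convergence.

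\begin{thm}\label{T3}
Assume {\bf (A)} and $\lambda_0:=\nu_0(\BB)<\infty$. Suppose that there are $c,\lambda>0$ with $\|T_s\|_\BB\le c\e^{-\lambda s}$ for $s\ge0$ and
\begin{equation}\label{LIP}
\int_\BB\Big(|\rho_0(z)-\rho_0(z+h)|+\rho_0(z)|\varphi_h(z)-1|\Big)\mu(\dd z)\le c\|h\|_\HH,\qquad\|h\|_\HH\le1.
\end{equation}
Then for some constant $C>0$,
$$\|P_t(x,\cdot)-P_t(y,\cdot)\|_{var}\le C(1+t\|x-y\|_\BB)\,\e^{-(\lambda_0\wedge\lambda)t},\qquad t\ge0,\ x,y\in\BB.$$
\end{thm}

Since $\lambda_0\wedge\lambda>\kappa:=\lambda_0\lambda/(\lambda_0+\lambda)$, this implies the bound $C(1+\|x-y\|_\BB)\e^{-\kappa t}$ of \cite[Theorem 1.3]{WW}, without the integrability condition on $\sigma^{-1}T_s$ imposed there.

The proofs borrow several ideas. Conditioning on the last jump of a compound Poisson component was used on $\R^d$ by J. Wang \cite[Section 2]{JW} to derive exponential convergence. Lemma \ref{L2} is his argument with the law of the jump time kept in the estimate. Letting the mass of that component tend to infinity is a classical step, see \cite{PZ} and \cite[Theorem 27.7]{Sato}. The link between quasi-invariance and continuity under shifts is also classical (see \cite{Za} for locally compact groups and \cite{Bo} for linear spaces), and Lemma \ref{L1} is proved by the usual category argument for automatic continuity. Lemma \ref{L3} joins the idea of adding one jump, from \cite[Theorem 3.1]{W}, to the overlap of a L\'evy measure with its shift, used in \cite{SW}. For semilinear equations on Hilbert spaces there is an approach through integration by parts, see \cite{SX}.

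Our contribution is the observation that these elementary tools suffice. The one-jump estimate involves only the variation distance between a finite measure and its shift, and \eqref{QI} by itself makes this distance small. For Theorem \ref{T1} this removes the Mecke formula, the weighted densities on the path space and the uniform integrability argument of \cite{WW}. For the other two theorems it also removes the coupling of random walks, the Girsanov formula and the gradient estimate. No result of \cite{WW} is used.

Sections 2, 3 and 4 contain the proofs of Theorems \ref{T1}, \ref{T2} and \ref{T3}. In Section 5 we return to the two models of \cite{WW}.

\section{Proof of Theorem \ref{T1}}

The idea is that moving the initial point by $y$ has the same effect as moving a jump at time $s$ by $\sigma^{-1}T_sy$, and that the law of the jump hardly changes under a small move.

For a finite measure $m$ on $\BB$ and $h\in\BB$, put
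$$m^h(\dd z)=m(\dd z-h),\qquad\omega_m(h)=\|m^h-m\|_{var}\le2m(\BB).$$
Here $\|\gamma\|_{var}=\sup_{|f|\le1}|\gamma(f)|$, and the supremum may be taken over either Borel or continuous functions. This norm is invariant under shifts. Hence $\omega_m$ is even and subadditive, and by \eqref{SOL},
$$D_t(y):=\|P_t(x+y,\cdot)-P_t(x,\cdot)\|_{var}=\omega_{P_t(0,\cdot)}(T_ty)$$
does not depend on $x$.

\begin{lem}\label{L1}
If $m\ll\mu$ is a finite measure, then $\omega_m(h)\to0$ as $\|h\|_\HH\to0$. Consequently, $\omega_m$ is continuous on $\HH$.
\end{lem}

\begin{proof}
As $\mu$ has full support, every family of disjoint open balls in $\BB$ is countable. So $\BB$ is separable, and hence so is $L^1(\mu)$. Fix $\vv>0$ and a dense sequence $(g_k)$ in $L^1(\mu)$. By \eqref{QI} we have $m^h\ll\mu$ for all $h\in\HH$, so the sets
$$F_k=\{h\in\HH:\ \|m^h-g_k\mu\|_{var}\le\vv\}$$
cover $\HH$. They are closed, because $h\mapsto m^h(f)=\int f(z+h)\,m(\dd z)$ is continuous for each $f\in C_b(\BB)$. By the Baire category theorem, some $F_k$ contains a ball of $\HH$, say with center $h_0$ and radius $r>0$. Then
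$$\omega_m(h)=\|m^{h_0+h}-m^{h_0}\|_{var}\le2\vv,\qquad\|h\|_\HH<r.$$
The last assertion follows from $|\omega_m(h)-\omega_m(h')|\le\omega_m(h-h')$.
\end{proof}

By {\bf (A)}, $K_s:=\sigma^{-1}T_s$ maps $\BB$ into $\HH$ for $s>0$. If $y_n\to y$ in $\BB$ and $K_sy_n\to h$ in $\HH$, then $\sigma h=T_sy$. Thus $K_s:\BB\to\HH$ is bounded by the closed graph theorem. Moreover,
\begin{equation}\label{K}
T_{t-s}\sigma K_s=T_t,\qquad K_t=K_sT_{t-s},\qquad0<s\le t.
\end{equation}
In particular, $s\mapsto K_sy$ is continuous from $(0,\infty)$ to $\HH$.

Now let $m\le\nu_0$ be a measure of mass $\ell\in(0,\infty)$. We use the standard splitting $L=L^0+L^1$ into independent L\'evy processes, where $L^0$ is compound Poisson with L\'evy measure $m$. (It is obtained by assigning each jump $z$ of $L$ to $L^0$ with probability $\frac{\dd m}{\dd\nu}(z)$.) For fixed $t>0$, listing the jumps of $L^0$ before time $t$ in random order, we may write
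\begin{equation}\label{REP}
X_t^x=T_tx+Y+\sum_{i=1}^NT_{t-U_i}\sigma\xi_i,\qquad Y=\int_0^tT_{t-s}\sigma\,\dd L_s^1.
\end{equation}
Here $N$ is Poisson with mean $\ell t$, each $U_i$ is uniform on $(0,t)$, each $\xi_i$ has law $m/\ell$, and $Y,N,U_1,\xi_1,U_2,\xi_2,\dots$ are independent.

\begin{lem}\label{L2}
For every measure $m\le\nu_0$ of mass $\ell\in(0,\infty)$,
$$D_t(y)\le2\e^{-\ell t}+\int_0^t\e^{-\ell(t-s)}\omega_m(K_sy)\,\dd s,\qquad t>0,\ y\in\BB.$$
\end{lem}

\begin{proof}
On $\{N\ge1\}$, let $\tau=U_I$ be the largest of $U_1,\dots,U_N$, and let $Z$ be the sum of all terms of $X_t^x$ in \eqref{REP} except the one with $i=I$. By \eqref{K},
$$X_t^x=Z+T_{t-\tau}\sigma\xi_I,\qquad X_t^{x+y}=Z+T_{t-\tau}\sigma(\xi_I+K_\tau y).$$
The index $I$ depends only on $N$ and the $U_i$. So, given $N\ge1$, the jump $\xi_I$ has law $m/\ell$ and is independent of $(Z,\tau)$. Integrating first over $\xi_I$, we get for Borel $f$ with $|f|\le1$ that
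$$|P_tf(x+y)-P_tf(x)|\le2\,\Pp(N=0)+\frac1\ell\,\E\big[1_{\{N\ge1\}}\omega_m(K_\tau y)\big].$$
This is the claimed bound, since $\Pp(N=0)=\e^{-\ell t}$ and $\Pp(N\ge1,\,\tau>s)=1-\e^{-\ell(t-s)}$ for $0<s<t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Take $m=(\rho_0\wedge n)\mu$, of mass $\ell_n\in(0,n]$. For each $s>0$, Lemma \ref{L1} and the boundedness of $K_s$ give $\omega_m(K_sy)\to0$ as $\|y\|_\BB\to0$. Since $\omega_m\le2\ell_n$, Lemma \ref{L2} and dominated convergence yield
$$\limsup_{\|y\|_\BB\to0}D_t(y)\le2\e^{-\ell_nt}.$$
As $n\to\infty$ we have $\ell_n\uparrow\nu_0(\BB)=\infty$, and the theorem follows.
\end{proof}

\section{Proof of Theorem \ref{T2}}

For a finite measure $M$ on $\BB$, let $\Pi_M=\e^{-M(\BB)}\sum_{k\ge0}M^{*k}/k!$ be the associated compound Poisson law. We will use that $\Pi_{M+M'}=\Pi_M*\Pi_{M'}$, and that convolution with a probability measure does not increase $\|\cdot\|_{var}$.

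\begin{lem}\label{L3}
Let $a\in\BB$. If $\alpha:=M(\BB)-\frac12\omega_M(a)>0$, then $\omega_{\Pi_M}(a)\le2/\sqrt\alpha$.
\end{lem}

\begin{proof}
Let $q$ be a probability measure with $\alpha q\le M$. We have $\Pi_M=\Pi_{M-\alpha q}*\Pi_{\alpha q}$ and
$$\Pi_{\alpha q}*q-\Pi_{\alpha q}=\sum_{k\ge0}\frac{\e^{-\alpha}\alpha^k}{k!}\Big(\frac k\alpha-1\Big)q^{*k}.$$
So, if $\zeta$ is a Poisson variable with mean (and variance) $\alpha$, then
\begin{equation}\label{ADD}
\|\Pi_M*q-\Pi_M\|_{var}\le\E\Big|\frac\zeta\alpha-1\Big|\le\frac1{\sqrt\alpha}.
\end{equation}
The minimum $M\wedge M^{-a}$ of the measures $M$ and $M^{-a}$ has mass $\alpha$; write it as $\alpha p$. Then $\alpha p\le M$ and $\alpha p^a\le M$, so \eqref{ADD} applies to both $p$ and $p^a$. Since $(\Pi_M*p)^a=\Pi_M*p^a$,
\[
\omega_{\Pi_M}(a)\le\|(\Pi_M)^a-(\Pi_M*p)^a\|_{var}+\|\Pi_M*p^a-\Pi_M\|_{var}\le\frac2{\sqrt\alpha}.\qedhere
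\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
As $D_t\le2$, we may suppose $t\ge2$. Take $m=(\rho_0\wedge1)\mu$, of mass $\ell>0$. The sum over $i$ in \eqref{REP} has law $\Pi_M$, where
$$M(f)=\int_0^t\dd s\int_\BB f(T_{t-s}\sigma z)\,m(\dd z),\qquad M(\BB)=\ell t.$$
This sum is independent of $Y$, so $D_t(y)\le\omega_{\Pi_M}(T_ty)$.

The operators $K_s=K_1T_{s-1}$, $s\ge1$, are uniformly bounded from $\BB$ to $\HH$. By Lemma \ref{L1} there is $\eta>0$, independent of $t$, such that $\omega_m(K_sy)\le\ell$ whenever $s\ge1$ and $\|y\|_\BB\le\eta$. By \eqref{K}, shifting $M$ by $T_ty$ amounts to replacing $m$ by $m^{K_sy}$ in the inner integral. Hence, for $\|y\|_\BB\le\eta$,
$$\omega_M(T_ty)\le\int_0^t\omega_m(K_sy)\,\dd s\le2\ell+\ell(t-1).$$
Lemma \ref{L3} thus applies with $\alpha\ge\ell(t-1)/2\ge\ell t/4$ and gives $D_t(y)\le4/\sqrt{\ell t}$. For arbitrary $y\in\BB$, put $n=1+\lfloor\|y\|_\BB/\eta\rfloor$. By subadditivity,
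\[
D_t(y)\le nD_t(y/n)\le\frac{4(1+\|y\|_\BB/\eta)}{\sqrt{\ell t}}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{T3}}

By \eqref{QI}, the measure $\nu_0^h$ has $\mu$-density $\rho_0(\cdot-h)\varphi_h$. Therefore
$$\omega_{\nu_0}(h)\le\int_\BB|\rho_0(z-h)-\rho_0(z)|\varphi_h(z)\,\mu(\dd z)+\int_\BB\rho_0(z)|\varphi_h(z)-1|\,\mu(\dd z).$$
Again by \eqref{QI}, the right side equals the left side of \eqref{LIP}. So $\omega_{\nu_0}(h)\le c\|h\|_\HH$ for $\|h\|_\HH\le1$, and then for all $h\in\HH$ by subadditivity. Since $K_s=K_1T_{s-1}$, there is a constant $c_1$ with
$$\omega_{\nu_0}(K_sy)\le c_1\e^{-\lambda s}\|y\|_\BB,\qquad s\ge1,\ y\in\BB.$$
We apply Lemma \ref{L2} with $m=\nu_0$, using this bound for $s\ge1$ and the bound $2\lambda_0$ for $s<1$. For $t\ge1$ it gives
\begin{align*}
D_t(y)&\le2\e^{-\lambda_0(t-1)}+c_1\|y\|_\BB\int_1^t\e^{-\lambda_0(t-s)-\lambda s}\,\dd s\\
&\le\big(2\e^{\lambda_0}+c_1t\|y\|_\BB\big)\e^{-(\lambda_0\wedge\lambda)t}.
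\end{align*}
For $t<1$ the last expression is at least $2$, so it bounds $D_t(y)$ in this case too. \qed

\section{Two specific models}

In both models $\sigma$ is the identity, $\mu$ is a centered Gaussian measure and $\HH$ is its Cameron--Martin space. The Cameron--Martin theorem gives \eqref{QI}, with $\mu((\varphi_h-1)^2)=\e^{\|h\|_\HH^2}-1$. As observed in \cite[Section 5]{WW}, every Lipschitz function $\rho_0\ge0$ then satisfies \eqref{LIP}: it belongs to $L^2(\mu)$, and the second term is handled by the Cauchy--Schwarz inequality.

\subsection{Wiener measure}

Let $\mu$ be the Wiener measure on $\BB=\{x\in C([0,1];\R^d):x_0=0\}$, and let $A$ be the Laplacian with Dirichlet condition at $0$ and Neumann condition at $1$. Then $T_s$ is a contraction on $\BB$. Expanding in the eigenfunctions $\sin((k-\frac12)\pi r)$, $k\ge1$, shows that $T_s\BB\subset\HH$ for $s>0$ and that $\|T_s\|_\BB\le c\e^{-\pi^2s/4}$.

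Hence Theorem \ref{T1} applies whenever $\nu_0$ is infinite, and Theorem \ref{T3} applies with $\lambda=\pi^2/4$ whenever $\rho_0$ is Lipschitz. Theorem \ref{T2} gives the rate $t^{-1/2}$ for every non-zero $\nu_0$. The rate obtained in \cite[Section 5.1]{WW}, for $\rho_0$ bounded away from zero on a ball, is $1/\log(1+t)$.

\subsection{Gaussian measure}

Let $\BB$ be a Hilbert space with orthonormal basis $(e_k)_{k\ge1}$, and let $\mu$ have covariance $Qe_k=q_k^{-1}e_k$, where $q_k>0$ and $\sum_kq_k^{-1}<\infty$. Then $\|h\|_\HH^2=\sum_kq_k\langle h,e_k\rangle^2$. If $Ae_k=-a_ke_k$ with $a_k\ge0$, then $T_s$ is a contraction, and {\bf (A)} holds as soon as
$$\sup_{k\ge1}q_k\e^{-2sa_k}<\infty,\qquad s>0.$$
This is equivalent to the assumption made in \cite[Section 5.2]{WW}. Under it, Theorem \ref{T1} applies whenever $\nu_0$ is infinite, and \eqref{CP} holds for every non-zero $\nu_0$, so the rate no longer depends on the growth of $q_k$ and $a_k$. If in addition $\lambda:=\inf_ka_k>0$ and $\rho_0$ is Lipschitz, then Theorem \ref{T3} applies as well.

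\begin{thebibliography}{99}

\bibitem{App} D. Applebaum, \emph{L\'evy processes and stochastic integrals in Banach spaces,} Probab. Math. Stat. 27(2007), 75--88.

\bibitem{Bo} V. I. Bogachev, \emph{Differentiable Measures and the Malliavin Calculus,} American Mathematical Society, Providence, 2010.

\bibitem{PZ} E. Priola, J. Zabczyk, \emph{Densities for Ornstein-Uhlenbeck processes with jumps,} Bull. Lond. Math. Soc. 41(2009), 41--50.

\bibitem{Sato} K. Sato, \emph{L\'evy Processes and Infinitely Divisible Distributions,} Cambridge University Press, Cambridge, 1999.

\bibitem{SW} R. L. Schilling, J. Wang, \emph{On the coupling property and the Liouville theorem for Ornstein-Uhlenbeck processes,} J. Evol. Equat. 12(2012), 119--140.

\bibitem{SX} Y. Song, T. Xu, \emph{Exponential convergence for semilinear SDEs driven by L\'evy processes on Hilbert spaces,} arXiv:1301.6024.

\bibitem{W} F.-Y. Wang, \emph{Coupling for Ornstein-Uhlenbeck processes with jumps,} Bernoulli 17(2011), 1136--1158.

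\bibitem{WW} F.-Y. Wang, J. Wang, \emph{Coupling and strong Feller for jump processes on Banach spaces,} arXiv:1111.3795.

\bibitem{JW} J. Wang, \emph{On the exponential ergodicity for L\'evy driven Ornstein-Uhlenbeck processes,} arXiv:1205.4510.

\bibitem{Za} S. L. Zabell, \emph{A note on translation continuity of probability measures,} Ann. Probab. 20(1992), 410--420.

\end{thebibliography}
\end{document}
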